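\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\essinf}{\operatorname*{ess\,inf}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
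\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp resolvent asymptotics for unbounded damping]{Sharp resolvent asymptotics for the wave equation with unbounded damping in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the generator of the damped wave equation on $\R^d$ with a damping $a\ge0$ that tends to infinity and a potential $q\ge0$. We prove that $\|(G+c-ib)^{-1}\|$ converges, as $|b|\to\infty$, to the supremum $N(c)$ of the resolvent norms of $-\partial_t+a$ along straight lines. For $d=1$ the coefficients need only be locally integrable. For $d\ge2$ we require $a$ continuous and $q\in L^{d/2}_{\loc}$, and we show that neither condition can be dropped. For $a$ of H\"older class $\cC^s$, under mild growth conditions and a matching condition on $q$, the formula persists in the region $N(c)\le|b|^\gamma$ for every $\gamma<s$, and it can fail for $\gamma=s$. As an application we prove a conjecture of Arnal on level curves for logarithmic damping.
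\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The resolvent of a non-self-adjoint operator $H$ can be very large far from the spectrum. Its norm has therefore to be studied in its own right, both to control the semigroup generated by $H$ and to locate the pseudospectra
\[
\sigma_\eps(H)=\{\la\in\C:\|(H-\la)^{-1}\|>\eps^{-1}\},\qquad \eps>0.
\]
(Throughout, the norm of an inverse that does not exist is $+\infty$.) Approximate eigenfunctions give lower bounds for this norm. Upper bounds that match them are much rarer, especially in several dimensions.

We determine the high-frequency asymptotics of the resolvent norm for the generator $G$ of the damped wave equation
\begin{equation}\label{eq:dwe}
\partial_t^2u+2a(x)\partial_tu=(\Delta-q(x))u,\qquad t>0,\quad x\in\R^d,
\end{equation}
where $a,q\ge0$ and $a(x)\to+\infty$ as $|x|\to\infty$. The spectrum of $G$ was studied by Freitas, Siegl and Tretter \cite{FST}, and Gerhat \cite{Ge} constructed $G$ for locally integrable coefficients. For $d=1$, Arifoski and Siegl \cite{AfS} used pseudomodes to show that the resolvent norm diverges along suitable curves on which $\Re\la\to-\infty$.

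Our starting point is the work of Arnal \cite{Ar}. It concerns $d=1$ and smooth coefficients with $q\ls1+a$ and symbol-type bounds on all derivatives. Write $\la=-c+ib$. The main result \cite[Thm.~3.5]{Ar} is that $\|(G-\la)^{-1}\|\approx1$ when $c\ge0$ is bounded and $|b|\to\infty$. It is deduced from an asymptotic formula \cite[Thm.~4.3]{Ar} for the inverse of the quadratic operator
\[
T(\la)=-\Delta+q+2\la a+\la^2
\]
in terms of the generalised Airy operator $A=-\partial_x+a$, whose resolvent was analysed in \cite{AS}. The formula for $T(\la)$ is extended in \cite[Prop.~4.12]{Ar} to curves on which $\ip{c}^2\|(A-c)^{-1}\|=o(|b|)$. This stops short of the level curves of $\|T(\la)^{-1}\|$, and their shape for logarithmic damping is left there as a conjecture.

More recently, Arnal, Gerhat, Royer and Siegl \cite[Prop.~4.1, Sec.~7]{AGRS} proved that the resolvent is bounded at $\pm i\infty$ in any dimension when $a$ is uniformly positive, with locally integrable coefficients on an arbitrary domain, and also for $a=|x|^\beta$. They suggest that boundedness should hold more generally under the geometric control condition. We know of no earlier result that identifies the limit of $\|(G-\la)^{-1}\|$, even for $d=1$, or that treats strips of arbitrary width for $d\ge2$.

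Let $N(c)$ be the supremum, over all lines $\ell\subset\R^d$, of the norm of $(-\partial_t+a|_\ell-c)^{-1}$ in $L^2(\R)$. Our main result is the formula
\begin{equation}\label{eq:main}
\|(G-\la)^{-1}\|=N(c)\,(1+o(1)),\qquad |b|\to\infty.
\end{equation}
Theorem~\ref{thm:strip} establishes it on every vertical strip of the closed left half-plane and in every dimension. No differentiability, no upper bound on the growth, and no relation between $a$ and $q$ is assumed. Theorem~\ref{thm:range} extends \eqref{eq:main} to the region $N(c)\le|b|^\gamma$ when $a$ has regularity $s>\gamma$, so that every $\gamma$ is allowed for smooth coefficients. Theorem~\ref{thm:sharp} shows that the threshold $\gamma=s$ is exact and that the local hypotheses made for $d\ge2$ cannot be dropped.

An elementary inequality, valid at every non-real point of the resolvent set (Proposition~\ref{prop:GT}), reduces \eqref{eq:main} to a statement about $T(\la)$. The central part of the proof has four steps.
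\begin{enumerate}[\upshape(1),wide]
\item On each line, the bound by $N(c)$ is encoded in a global solution of a Riccati equation (Lemma~\ref{lem:riccati}).
\item The corresponding differential inequality is convex. It can therefore be cut off and mollified to give a smooth weight on phase space (Lemma~\ref{lem:weight}).
\item Conjugation by the exponential of this weight bounds $\|T(\la)^{-1}\|$ from above with the exact constant (Proposition~\ref{prop:upper}).
\item The conjugated operator is well conditioned. A leading-order beam along an almost extremal line then gives the matching lower bound, even when $N(c)$ is a large power of $b$ (Proposition~\ref{prop:beam}).
\end{enumerate}
Singular coefficients are handled separately, by compactness for $d=1$ and by the uniform Sobolev inequality of \cite{KRS} for $d\ge3$, with a substitute for $d=2$.

Several ingredients have precedents. Galkowski, Spence and Wunsch \cite{GSW} expressed the optimal constant in non-trapping estimates through a Volterra operator along rays. The link between norm bounds and Riccati equations is the bounded real lemma of control theory. Conjugation by pseudo-differential weights was used for damped waves by Sj\"ostrand \cite{Sj}, and weights of logarithmic size were used for resonances by Martinez \cite{Ma}. Two of our counterexamples rely on Bragg reflection, as in the coupled-wave theory of \cite{KS}.

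Section~\ref{sec:prelim} collects background material and Section~\ref{sec:results} states the results. The operator $T(\la)$ is analysed in Section~\ref{sec:T}, and the conclusions are transferred to $G$ in Section~\ref{sec:G}. Section~\ref{sec:ex} contains the proof of the conjecture and the counterexamples.

\section{Notation and preliminaries}\label{sec:prelim}

Norms and inner products without a subscript are those of $L^2$. We write $\ip{x}=(1+|x|^2)^{1/2}$ and $B_R=\{|x|<R\}$. The relations $\ls$, $\gs$ and $\approx$ hold up to positive constants independent of $\la$. We fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and put $\chi_R=\chi(\cdot/R)$. By $j_\eta$ we denote a standard non-negative mollifier supported in $B_\eta$.

For $s>0$, $\cC^s=B^s_{\infty,\infty}(\R^d)$ is the H\"older--Zygmund space, which is the usual H\"older space when $s$ is not an integer. It is an algebra of H\"older continuous functions. If $k$ is a Schwartz function whose convolution multiplier equals $1$ near the origin, then
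\begin{equation}\label{eq:approx}
\|F-F*\eta^{-d}k(\cdot/\eta)\|_\infty\ls\eta^s\|F\|_{\cC^s},\qquad 0<\eta\le1.
\end{equation}

\subsection{Pseudo-differential operators}\label{ssec:pdo}
Let $p^w=p^w(x,hD)$, $0<h\le1$, be the Weyl quantisation of $p\in C_b^\infty(\R^{2d})$, and put $|p|_k=\max_{|\alpha|\le k}\|\partial^\alpha p\|_\infty$. We use $L^2$-boundedness, the sharp G{\aa}rding inequality and the composition theorem \cite[Ch.~4]{Zw}. With constants and indices independent of $h$ and of the symbols, they read
\begin{gather*}
\|p^w\|\le C|p|_k,\qquad p\ge0\ \Longrightarrow\ p^w\ge-Ch|p|_k,\\
p_1^wp_2^w=(p_1p_2)^w+hp_3^w,\qquad |p_3|_n\le C_n|p_1|_{k_n}|p_2|_{k_n}.
\end{gather*}
We also use the following exact identities and their adjoints:
\begin{equation}\label{eq:exact}
hD_i\,p^w=\big(\xi_ip-\tfrac{ih}{2}\partial_{x_i}p\big)^w,\qquad \big[p^w,\tfrac{ih}2\Delta\big]=(\xi\cdot\nabla_xp)^w .
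\end{equation}

\subsection{Generalised Airy operators along lines}\label{ssec:airy}
Let $0\le a\in L^1_{\loc}(\R^d)$, continuous if $d\ge2$, and suppose that
\begin{equation}\label{eq:unb}
\lim_{R\to\infty}\essinf_{|x|>R}a(x)=+\infty.
\end{equation}
Let $r(c)$ be the least $r\ge1$ such that $a\ge c$ a.e.\ outside $B_r$. We parametrise oriented lines by $\ell(t)=x_0+t\omega$ with $|\omega|=1$ and $x_0\perp\omega$. Put $a_\ell=a\circ\ell$, and let $A_\ell=-\partial_t+a_\ell$ act on its maximal domain in $L^2(\R)$. For real $c$,
\begin{equation}\label{eq:kernel}
(A_\ell-c)^{-1}f(t)=\int_t^\infty\exp\Big(\int_t^\tau(c-a_\ell)\Big)f(\tau)\,d\tau .
\end{equation}
For $c\ge0$ the kernel is at most $e^{2(c+1)r(c+1)}e^{-(\tau-t)}$. For fixed $\tau-t>0$ it tends to zero as $|t|\to\infty$. By Young's inequality and dominated convergence, \eqref{eq:kernel} is a norm limit of Hilbert--Schmidt operators, hence compact. We define
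\begin{equation}\label{eq:N}
N(c):=\sup_\ell\|(A_\ell-c)^{-1}\|\le e^{2(c+1)r(c+1)},\qquad c\ge0.
\end{equation}
For $d=1$ the two orientations give $A=-\partial_x+a$ and a reflection of $A^*$, so $N(c)=\|(A-c)^{-1}\|$.

By \eqref{eq:kernel} and H\"older's inequality, $N$ is non-decreasing and log-convex. Hence
\begin{equation}\label{eq:Nlip}
1\le\frac{N(c+\eps)}{N(c)}\le\Big(\frac{N(c+1)}{N(0)}\Big)^{\eps}\le e^{C\eps(c+2)r(c+2)},\qquad 0\le\eps\le1.
\end{equation}
Testing \eqref{eq:kernel} on the indicators of $[0,1]$ and $[L+1,L+2]$ gives $N(c)\ge C_Le^{cL}$ with $C_L>0$, for every $L>0$. Thus
\begin{equation}\label{eq:Ngrow}
c^{-1}\log N(c)\to+\infty,\qquad c\to+\infty.
\end{equation}

\subsection{The damped wave equation}\label{ssec:dwe}
Let $0\le a,q\in L^1_{\loc}(\R^d)$. Let $\cW$ be the completion of $C_c^\infty(\R^d)$ for $\|u\|_\cW^2=\|\nabla u\|^2+\|q^{1/2}u\|^2$. Put $\cH=\cW\oplus L^2$ and $\cD=W^{1,2}\cap\Dom(q^{1/2})\cap\Dom(a^{1/2})$. The generator of \eqref{eq:dwe} is
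\begin{gather*}
G=\begin{pmatrix}0&I\\ \Delta-q&-2a\end{pmatrix},\\
\Dom(G)=\{(u_1,u_2)\in\cW\times\cD:(\Delta-q)u_1-2au_2\in L^2\}.
\end{gather*}
For $\la=-c+ib\notin\R$, $T(\la)$ is the operator associated with the form
\[
\mathfrak t[u]=\|u\|_\cW^2+2\la\|a^{1/2}u\|^2+\la^2\|u\|^2,\qquad u\in\cD.
\]
The following facts are in \cite[Thm.~4.2, Lem.~4.13]{Ge}; see also \cite[Sec.~2]{AGRS}. The operator $G$ is m-dissipative. The form $\mathfrak t$ is coercive after a rotation and a shift, and $\Dom(T(\la))=\{u\in\cD:(-\Delta+q+2\la a)u\in L^2\}$. Finally, $\la\in\rho(G)$ if and only if $0\in\rho(T(\la))$.

Complex conjugation intertwines $T(\la)$ and $T(\la)^*=T(\bar\la)$. So $T(\la)$ is invertible as soon as it is bounded below, and it suffices to consider $b>0$. With $h=1/b$ we write
\begin{equation}\label{eq:P}
P:=\frac{T(\la)}{2ib}=\frac{ih}2(\Delta+b^2)+w,\qquad w:=a-c-\frac{ih}2(q-2ca+c^2),
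\end{equation}
and
\[
\nu(\la):=\inf\{\|Pu\|:u\in\Dom(P),\ \|u\|=1\}=\big(2b\|T(\la)^{-1}\|\big)^{-1}.
\]
The form satisfies
\begin{equation}\label{eq:forms}
\Im\mathfrak t[u]=2b\int(a-c)|u|^2,\qquad \Im\big(\bar\la\,\mathfrak t[u]\big)=b\big(|\la|^2\|u\|^2-\|u\|_\cW^2\big).
\end{equation}
For $u\in\Dom(P)$ it follows that
\begin{equation}\label{eq:apriori}
\int(a-c)|u|^2=\Re\ip{Pu,u},\qquad \|\nabla u\|\le|\la|\|u\|+\|Pu\|.
\end{equation}
In particular, for $L\ge1$, $b\ge1$ and $0\le c\le b$,
\begin{equation}\label{eq:cut}
\|P\chi_Lu-\chi_LPu\|\ls L^{-1}(\|u\|+\|Pu\|).
\end{equation}

\section{Assumptions and statement of the main results}\label{sec:results}

From now on $\la=-c+ib$ with $c\ge0$, and $N$ is given by \eqref{eq:N}. The first set of hypotheses is used on strips and the second beyond them.

\begin{assumption}\label{asm:A}
The functions $a,q\in L^1_{\loc}(\R^d)$ are non-negative and \eqref{eq:unb} holds. If $d\ge2$, then $a$ is continuous. If $d\ge3$, then $q\in L^{d/2}_{\loc}(\R^d)$.
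\end{assumption}

\begin{assumption}\label{asm:B}
The functions $a,q$ are non-negative and, for some $s>0$ and $m\ge0$:
\begin{enumerate}[\upshape(i)]
\item $a(x)\gs\log|x|$ for large $|x|$;
\item $\ip{x}^{-m}a\in\cC^s$;
\item $\ip{x}^{-m}q\in L^\infty$ if $s\le1$, and $\ip{x}^{-m}q\in\cC^{s-1}$ if $s>1$.
\end{enumerate}
\end{assumption}

\begin{example}
The coefficients allowed in \cite[Asm.~3.1]{Ar} satisfy Assumption~\ref{asm:A}, as well as (ii) and (iii) of Assumption~\ref{asm:B} for every $s$. Condition (i) holds for all the model dampings of \cite{Ar}, namely $|x|^{2n}$, $\ip{x}^p$ and $p\log\ip{x}$.
\end{example}

\begin{theorem}\label{thm:strip}
Let Assumption~\ref{asm:A} hold and let $K\subset[0,\infty)$ be bounded. Then $\la\in\rho(G)$ for $c\in K$ and large $|b|$, and
\[
\lim_{|b|\to\infty}\|(G-\la)^{-1}\|=N(c)\qquad\text{uniformly for }c\in K.
\]
\end{theorem}

\begin{theorem}\label{thm:range}
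Let Assumption~\ref{asm:B} hold and let $0<\gamma<s$. There is $\kappa>0$ such that
\[
\|(G-\la)^{-1}\|=N(c)\big(1+O(|b|^{-\kappa})\big),\qquad|b|\to\infty,
\]
uniformly in the region $\{c\ge0,\ N(c)\le|b|^\gamma\}$. In particular, this region contains no spectrum for large $|b|$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item Let $d\ge2$ and $q=0$. There is $a\in L^\infty_{\loc}$, with $a\ge1/2$ and satisfying \eqref{eq:unb}, such that $\limsup_{b\to\infty}\|(G+2-ib)^{-1}\|=\infty$.
\item Let $d\ge3$ and $a=|x|^2$. There is $q\ge0$, belonging to $L^p$ for all $1\le p<d/2$, such that $\limsup_{b\to\infty}\|(G-ib)^{-1}\|=\infty$.
\item Let $d\ge1$, $s>0$ and $q=0$. There are a damping satisfying Assumption~\ref{asm:B} and points $\la_n=-c_n+ib_n$, $b_n\to\infty$, such that $N(c_n)\le b_n^s$ and $\|(G-\la_n)^{-1}\|/N(c_n)\to\infty$.
\end{enumerate}
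\end{theorem}

As in \cite[Sec.~3]{Ar}, the estimate on strips has a consequence for the semigroup.

\begin{corollary}
Under Assumption~\ref{asm:A}, the growth bound of $e^{tG}$ equals the spectral bound $\sup\Re\sigma(G)$.
\end{corollary}
\begin{proof}
Let $\alpha>\sup\Re\sigma(G)$. By the Gearhart--Pr\"uss theorem it suffices to bound the resolvent on $\{\Re\la\ge\alpha\}$. If $\alpha>0$, dissipativity does this. If $\alpha\le0$, Theorem~\ref{thm:strip} and continuity give a bound on $\{\alpha\le\Re\la\le0\}$. A Neumann series extends it slightly to the right, and dissipativity covers the rest.
\end{proof}

\section{The associated quadratic operator}\label{sec:T}

This section proves the counterpart of Theorems~\ref{thm:strip} and~\ref{thm:range} for $T(\la)$. Recall that $1/\nu(\la)=2b\|T(\la)^{-1}\|$.

\begin{theorem}\label{thm:T}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item Under Assumption~\ref{asm:A}, $\nu(\la)N(c)\to1$ as $b\to+\infty$, uniformly for bounded $c\ge0$.
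\item Under Assumption~\ref{asm:B}, for each $0<\gamma<s$ there is $\kappa>0$ such that $|\nu(\la)N(c)-1|\le b^{-\kappa}$ whenever $b$ is large and $N(c)\le b^\gamma$.
\end{enumerate}
\end{theorem}

We argue along sequences of $\la$ with $b\to+\infty$, usually omit the index, and discard finitely many terms when needed. Since $N$ is continuous, for (i) it is enough to prove that $\nu(\la)\to1/N(c_0)$ whenever $c\to c_0$.

\subsection{Proof of Theorem~\ref{thm:T}(i) for $d=1$}
Let $u\in W^{2,1}_{\loc}(\R)$ solve the differential equation $Pu=f$, with $f$ bounded in $L^2$. Put $y_\pm=\frac12e^{\mp ibx}(u\mp ihu')$. Then $u=e^{ibx}y_++e^{-ibx}y_-$ and
\begin{equation}\label{eq:system}
\mp y_\pm'+wy_\pm+we^{\mp2ibx}y_\mp=e^{\mp ibx}f .
\end{equation}
Here $|w|\ls1+a+q$ and $w\to a-c_0$ in $L^1_{\loc}$.

Suppose that $(y_+,y_-)$ is bounded at some point, possibly depending on $b$, of a fixed compact interval. By Gronwall's inequality and \eqref{eq:system}, the $y_\pm$ are locally bounded and equicontinuous. Along a subsequence, $y_\pm\to Y_\pm$ locally uniformly and $e^{\mp ibx}f\to F_\pm$ weakly in $L^2$. We integrate \eqref{eq:system} and apply the Riemann--Lebesgue lemma. This gives
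\begin{equation}\label{eq:limit}
\mp Y_\pm'+(a-c_0)Y_\pm=F_\pm,\qquad \int_I|u|^2\to\int_I\big(|Y_+|^2+|Y_-|^2\big)
\end{equation}
for every bounded interval $I$.

First we bound $\nu$ from above. Given $\delta>0$, choose a unit vector $Y\in\Dom(A)$, supported in some $(-L,L)$, such that $F=(A-c_0)Y$ has $\|F\|\le1/N(c_0)+\delta$. Solve $Pu=e^{ibx}F$ with zero Cauchy data at $-L$. Then $F_+=F$ and $F_-=0$, so $Y_+=Y$ and $Y_-=0$ by uniqueness. Thus $u$ and $hu'$ tend to zero uniformly on $\{L\le|x|\le2L\}$. We have $\chi_Lu\in\Dom(P)$, $\|\chi_Lu\|\to1$ and $\|P\chi_Lu\|\to\|F\|$. Hence $\limsup\nu\le1/N(c_0)$.

Next take, along a subsequence, unit vectors $u\in\Dom(P)$ for which $f=Pu$ satisfies $\|f\|\to\nu_*:=\liminf\nu$. By \eqref{eq:apriori} the $y_\pm$ are bounded in $L^2$, hence at some point of $[0,1]$, so \eqref{eq:limit} applies. Also $\int a|u|^2$ is bounded, so by \eqref{eq:unb} no mass escapes to infinity and $\|Y_+\|^2+\|Y_-\|^2=1$. Moreover
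\[
\|F_+\|^2+\|F_-\|^2=\lim\ip{f,e^{ibx}F_++e^{-ibx}F_-}\le\nu_*\big(\|F_+\|^2+\|F_-\|^2\big)^{1/2}.
\]
Since $\|Y_\pm\|\le N(c_0)\|F_\pm\|$ by \eqref{eq:limit}, we conclude that $1\le N(c_0)\nu_*$. \qed

\subsection{Continuous dampings and the proof of Theorem~\ref{thm:T}(ii)}\label{ssec:core}
We treat two regimes at once, in any dimension $d\ge1$.
\begin{enumerate}[\upshape(I),wide]
\item The damping is continuous and satisfies \eqref{eq:unb}, $q=0$, and $c$ is bounded. A sequence is \emph{moderate} if it is bounded, and \emph{small} if it tends to zero. We put $\gamma=0$ and $\varrho=1/2$.
\item Assumption~\ref{asm:B} holds and $N(c)\le b^\gamma$ with $0<\gamma<s$. A sequence is \emph{moderate} if it is $O(b^\alpha)$ for every $\alpha>0$, and \emph{small} if it is $O(b^{-\alpha})$ for some $\alpha>0$. We fix $\varrho\in(\gamma/s,1)$.
\end{enumerate}
In both regimes, the product of a small and a moderate sequence is small. We write $X\simeq Y$ when the norm of $X-Y$ is small. The coefficients have three properties.
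\begin{enumerate}[\upshape(a),wide]
\item The sequences $c$ and $r(c+C)$ are moderate for every constant $C$. So are the suprema of $a$ and $q$ on balls of moderate radius.
\item If $R$ and $1/\eps$ are moderate, there is $\eta\in(0,1/2)$, with $1/\eta$ moderate, such that $|a(x)-a(x')|\le\eps$ for $x,x'\in B_R$ with $|x-x'|\le\eta$.
\item If $R\ge1$ is moderate, then $\chi_{2R}w=w^\sharp+w^\flat$, where $h^{\varrho|\alpha|}\|\partial^\alpha w^\sharp\|_\infty$ is moderate for each $\alpha$, and $N(c)\|w^\flat\|_\infty$ is small.
\end{enumerate}
In (I) these follow from local uniform continuity, with $w^\sharp=(\chi_{2R}w)*j_{h^\varrho}$. In (II), \eqref{eq:Ngrow} gives $c=o(\log b)$, and Assumption~\ref{asm:B}(i) gives $\log r(c)\ls1+c$. This proves (a), and (b) follows from H\"older continuity. For (c), use \eqref{eq:approx} with $\eta=h^\varrho$. Up to moderate factors, $a$ contributes $h^{\varrho s}$ to $\|w^\flat\|_\infty$, and $q$ contributes $h^{1+\varrho\max(s-1,0)}\le h^{\varrho s}$. It remains to recall that $\varrho s>\gamma$.

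Let $\delta\in(0,1/4]$ be any sequence with $1/\delta$ moderate, and put
\begin{equation}\label{eq:mu}
\eps:=\frac{\delta}{(c+2)r(c+2)},\qquad \mu:=\frac1{N(c+8\eps)}.
\end{equation}
Then $1/\eps$ is moderate, $8\eps\le1$ and $\mu\le1/N(0)$. By \eqref{eq:Nlip},
\begin{equation}\label{eq:muN}
e^{-C\delta}\le\mu N(c)\le1.
\end{equation}

\subsubsection{Step 1: a Riccati equation on each line}

\begin{lemma}\label{lem:riccati}
There is a real Borel function $g_*$ on $\R^d\times S^{d-1}$, with $g_*(\cdot,\omega)$ of class $C^1$ along each line of direction $\omega$, such that
\begin{gather*}
\omega\cdot\nabla_xg_*+a-c=\mu\cosh2g_*+8\eps,\\
\mu e^{2|g_*(x,\omega)|}\le4M(x),\qquad M(x):=1+c+\max_{|x'-x|\le1}a(x').
\end{gather*}
\end{lemma}
\begin{proof}
Fix a line $\ell$ and put $V=a_\ell-c-8\eps$. For a positive integer $n$, solve
\begin{equation}\label{eq:yf}
y'=Vy-\mu f,\qquad f'=-Vf+\mu y
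\end{equation}
with $y(-n)=1$ and $f(-n)=0$. Note that $(yf)'=\mu(y^2-f^2)$. Suppose that $y(t_1)=0$ for some $t_1>-n$. Then $y$ and $f$ have the same norm in $L^2(-n,t_1)$. Extend $y$ by zero to the right of $t_1$, and by $\exp(-\int_t^{-n}V)$ to the left of $-n$. The extension lies in $\Dom(A_\ell)$ and satisfies $\|-y'+Vy\|<\mu\|y\|$. This contradicts the definition of $\mu$.

Hence $m_n=f/y$ solves
\begin{equation}\label{eq:riccati}
m'=\mu(1+m^2)-2Vm
\end{equation}
on $[-n,\infty)$. It is positive on $(-n,\infty)$, and $m_{n+1}>m_n$ by uniqueness. On $[t-1,t+1]$ we have $|V|\le M:=M(\ell(t))$. If a solution of \eqref{eq:riccati} had $\mu m(t)>4M$, it would satisfy $m'\ge\mu m^2/2$ from $t$ on and blow up before $t+1/2$. Therefore $\mu m_n\le4M$, and $m_n$ increases to a positive solution $m$ on $\R$ with $\mu m\le4M$. The function $1/m(-t)$ solves \eqref{eq:riccati} with $V(-t)$ in place of $V(t)$, so $\mu/m\le4M$ as well.

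Put $g_*(\ell(t),\omega)=\frac12\log m(t)$. The required equation is then \eqref{eq:riccati}. Measurability holds because each $m_n$ depends continuously on $t$ and $\ell$.
\end{proof}

\subsubsection{Step 2: a smooth weight}

\begin{lemma}\label{lem:weight}
There are a moderate $R\ge1$ and a real $g\in C_c^\infty(B_R\times B_2)$ such that $\mu e^{2\|g\|_\infty}$ and each $|g|_k$ are moderate, and
\begin{equation}\label{eq:escape}
\xi\cdot\nabla_xg+a-c\ge\mu\cosh2g+4\eps,\qquad x\in\R^d,\quad|\xi|=1.
\end{equation}
\end{lemma}
\begin{proof}
Let $L\ge r(c+1+1/N(0))$ be moderate, so that $a-c\ge\mu+8\eps$ outside $B_L$. Put $\theta=\chi_L$ and $g_0=\theta g_*$. Since $\cosh2z-2z^2$ is convex in $z$,
\[
\cosh2g_0\le\theta\cosh2g_*+1-\theta-2\theta(1-\theta)g_*^2.
\]
Together with Lemma~\ref{lem:riccati}, this gives
\[
\omega\cdot\nabla_xg_0+a-c\ge\mu\cosh2g_0+8\eps+\big[2\mu\theta(1-\theta)g_*^2-|\nabla\theta||g_*|\big].
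\]
As $\chi$ and $1-\chi$ are non-negative with bounded second derivatives, $|\nabla\theta|^2\ls L^{-2}\theta(1-\theta)$. The bracket is therefore at least $-C/(\mu L^2)$, and in (I) $1/\mu$ is bounded. In (II), Lemma~\ref{lem:riccati} gives $e^{2|g_*|}\le b^{\gamma+1}$ on $B_{2L}$, so the bracket is at least $-CL^{-1}\log b$. In both regimes a moderate $L$ makes it at least $-\eps$. Note also that $\|g_0\|_\infty$ and $\mu e^{2\|g_0\|_\infty}$ are moderate.

For $\xi'\ne0$ let $\omega'=\xi'/|\xi'|$ and $g_1(\cdot,\xi')=g_0(\cdot,\omega')*j_\eta$. Jensen's inequality gives
\[
\omega'\cdot\nabla_xg_1+a*j_\eta-c\ge\mu\cosh2g_1+7\eps .
\]
If $|\xi|=1$ and $|\xi-\xi'|\le\eta^2$, replacing $\omega'$ by $\xi$ changes the left-hand side by $O(\eta\|g_0\|_\infty)$. By (b) we can choose $\eta$, with $1/\eta$ moderate, so that this error is at most $\eps$ and $|a*j_\eta-a|\le\eps$ on $B_{2L+1}$. Now convolve $g_1$ with $j_{\eta^2}$ in the second variable, and multiply by $\chi(\xi)$. Call the result $g$. A second use of Jensen's inequality gives \eqref{eq:escape} for $x\in B_{2L+1}$. Elsewhere $g$ vanishes, and \eqref{eq:escape} holds by the choice of $L$. Finally, $\|g\|_\infty\le\|g_0\|_\infty$ and $|g|_k\ls\eta^{-2k}\|g_0\|_\infty$. Take $R=2L+1$.
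\end{proof}

\subsubsection{Step 3: conjugation and the upper estimate}
Let $S$ be the set of sequences of symbols $p$ for which every $h^{\varrho|\alpha|}\|\partial_x^\alpha\partial_\xi^\beta p\|_\infty$ is moderate. Let $\Psi=\{p^w:p\in S\}$ and $\hbar=h^{1-\varrho}$. The dilation $x=h^\varrho X$ reduces $\Psi$ to the calculus of Sub-section~\ref{ssec:pdo} with parameter $\hbar$. So operators in $\Psi$ have moderate norm, $p_1^wp_2^w\in(p_1p_2)^w+\hbar\Psi$, and $p\ge0$ implies that $p^w$ is non-negative up to a small error.

Take $R$ and $g$ from Lemma~\ref{lem:weight}, take $w^\sharp,w^\flat$ from (c), and put
\[
Q:=\chi_R\,g^w\chi_R\in g^w+\hbar\Psi.
\]
This operator is self-adjoint. By the G{\aa}rding inequality $\|Q\|\le\|g\|_\infty+1$, so $\mu e^{2\|Q\|}$ is moderate. Moreover, $Q$ maps $L^2$ continuously to smooth functions supported in $\supp\chi_R$. Hence $Q$ and $e^{tQ}$ are bounded on $\Dom(P)$ with its graph norm, and we can define $\widetilde P:=e^QPe^{-Q}$ on $\Dom(P)$.

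\begin{lemma}\label{lem:conj}
We have $\widetilde P-P\simeq(\xi\cdot\nabla_xg)^w$, and
\[
\mu^{1/2}e^{\pm Q}\simeq\mu^{1/2}(e^{\pm g})^w,\qquad \mu\cosh2Q\simeq\mu(\cosh2g)^w.
\]
\end{lemma}
\begin{proof}
Since $\chi_{2R}=1$ on $\supp\chi_R$,
\[
[Q,P]=E+[Q,w^\flat],\qquad E:=\big[Q,\tfrac{ih}2\Delta+w^\sharp\big].
\]
By \eqref{eq:exact}, the identity $g\nabla\chi_R=0$ and the fact that $w^\sharp\in S$, we have $E\in(\xi\cdot\nabla_xg)^w+\hbar\Psi$. Now
\[
\widetilde P-P=\int_0^1e^{tQ}[Q,P]e^{-tQ}\,dt.
\]
The term $[Q,w^\flat]$ contributes at most $2\|Q\|e^{2\|Q\|}\|w^\flat\|_\infty$, which is small by (c) and \eqref{eq:muN}. For the other term, Taylor's formula gives
\[
\Big\|e^{tQ}Ee^{-tQ}-\sum_{k<n}\frac{t^k}{k!}\ad_Q^kE\Big\|\le e^{2\|Q\|}\|\ad_Q^nE\|,\qquad \ad_Q^kE\in\hbar^k\Psi,
\]
where $\ad_Q=[Q,\cdot\,]$. The right-hand side is small once $n(1-\varrho)>\gamma$, and so are the terms with $k\ge1$. This proves the first claim.

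Next,
\[
(e^g)^w-e^Q=\int_0^1e^{(1-t)Q}\big((ge^{tg})^w-Q(e^{tg})^w\big)\,dt.
\]
The symbols $e^{t(g-\|g\|_\infty)}$ lie in $S$ uniformly for $t\in[0,1]$. The norm of the integral is therefore at most $\hbar e^{\|g\|_\infty}$ times a moderate factor, and it becomes small after multiplication by $\mu^{1/2}$. The same argument applies to $-g$. Since $\mu^{1/2}e^{\pm g}\in S$, squaring gives the last claim.
\end{proof}

\begin{proposition}\label{prop:upper}
The operators $P$ and $\widetilde P$ are invertible, $\|\widetilde P^{-1}\|\le2/\eps$, and $\nu(\la)\ge\mu(1-\eps_1)$ with $\eps_1$ small.
\end{proposition}
\begin{proof}
Below, $\eps'$ denotes small positive sequences that may change from line to line. We first show that, for $v\in\Dom(P)$,
\begin{equation}\label{eq:coercive}
\Re\ip{\widetilde Pv,v}+\eps'\|\widetilde Pv\|^2\ge\mu\ip{\cosh(2Q)v,v}+\eps\|v\|^2.
\end{equation}
Put $V_1=a-c-\mu-4\eps$ and $p=\xi\cdot\nabla_xg-\mu(\cosh2g-1)\in S$. By \eqref{eq:escape}, $V_1+p\ge0$ when $|\xi|=1$. Outside $B_R$ we have $p=0$ and $V_1\ge0$. Let $v_1=\chi_Rv$ and
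\[
p_1:=\Re w^\sharp-(\mu+4\eps)\chi_{2R}+p=\chi_{2R}(V_1+p)-\Re w^\flat .
\]
Then $p_1\in S$. Using \eqref{eq:apriori}, Lemma~\ref{lem:conj} and $p^w\simeq\chi_Rp^w\chi_R$, we get
\begin{align*}
\Re\ip{\widetilde Pv,v}-\mu\ip{\cosh(2Q)v,v}&\ge\int V_1|v|^2+\ip{p^wv,v}+(4\eps-\eps')\|v\|^2\\
&\ge\ip{p_1^wv_1,v_1}+(4\eps-\eps')\|v\|^2.
\end{align*}

Let $\vartheta(\xi)=(|\xi|^2-1)/(|\xi|^2+1)$. We have $p_1\ge-\eps'$ for $|\xi|=1$, and $p_1$ and $\nabla_\xi p_1$ have moderate suprema. So $p_1\ge-\eps'-M_0|\vartheta|$ everywhere, with $M_0$ moderate. It follows that $p_1+\eps^{-1}M_0^2\vartheta^2+2\eps\ge0$. The G{\aa}rding inequality yields
\[
\ip{p_1^wv_1,v_1}\ge-(2\eps+\eps')\|v\|^2-\eps^{-1}M_0^2\|(h^2\Delta+1)v_1\|^2.
\]
By \eqref{eq:P}, $h^2\Delta+1=-2ih(P-w)$. Hence \eqref{eq:cut}, (a) and Lemma~\ref{lem:conj} give $\|(h^2\Delta+1)v_1\|\le\eps'(\|\widetilde Pv\|+\|v\|)$. This proves \eqref{eq:coercive}.

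Dropping the first term on the right of \eqref{eq:coercive}, we see that $\|\widetilde Pv\|\ge\frac\eps2\|v\|$. Now put $v=e^Qu$ in \eqref{eq:coercive}. This gives
\[
\frac\mu2\big(\|u\|^2+\|e^{2Q}u\|^2\big)\le\Re\ip{Pu,e^{2Q}u}+\eps'e^{2\|Q\|}\|Pu\|^2.
\]
The inner product is at most $\frac1{2\mu}\|Pu\|^2+\frac\mu2\|e^{2Q}u\|^2$. Therefore
\[
\mu^2\|u\|^2\le\big(1+2\eps'\mu e^{2\|Q\|}\big)\|Pu\|^2.
\]
Since $\mu e^{2\|Q\|}$ is moderate, this is the bound on $\nu$. It implies that $P$, and hence $\widetilde P$, is invertible.
\end{proof}

\subsubsection{Step 4: the lower estimate}
This step concerns regime (II) only. Call a sequence of functions $\phi$ on $\R$ \emph{admissible} if $\|\phi\|_{W^{1,2}}$ is moderate and $\supp\phi\subset[-L,L]$ with $L$ moderate. Given a line $\ell$, write $x=\ell(t)+x'$ with $x'\perp\omega$, so that $t=\omega\cdot x$. Fix a unit vector $\zeta_0\in C_c^\infty(\R^{d-1})$ and define isometries $J_k:L^2(\R)\to L^2(\R^d)$ by
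\[
J_k\phi(x)=e^{ikbt}\phi(t)\zeta(x'),\qquad\zeta(x')=h^{-(d-1)/8}\zeta_0(h^{-1/4}x').
\]
For $d=1$ we take $\zeta=1$.

\begin{proposition}\label{prop:beam}
In regime {\upshape(II)}, choose $\ell$ so that $1/\mu_\ell:=\|(A_\ell-c)^{-1}\|\ge(1-h)N(c)$. There are admissible $y,f$ with $\|y\|\simeq\|f\|\simeq1$ such that
\begin{gather}
\mu_\ell P^{-1}J_1f\simeq J_1y,\qquad \mu_\ell P^{-1}J_{-1}y\simeq J_{-1}f,\label{eq:beam1}\\
\mu_\ell P^{-1}J_3y\simeq0,\qquad \mu_\ell P^{-1}J_{-3}f\simeq0.\label{eq:beam3}
\end{gather}
\end{proposition}
Only the first relation is needed for Theorem~\ref{thm:T}. The others are used for Theorem~\ref{thm:sharp}(iii).
\begin{proof}
We have $\mu_\ell\approx\mu$ and $\mu_\ell\le2/N(0)$. Put $V=a_\ell-c$ and $R_0=r(c+1+2/N(0))$. Then $V(t)\ge\mu_\ell+1$ when $|\ell(t)|\ge R_0$. By \eqref{eq:kernel} this inequality cannot hold for all $t$, so $|x_0|\le R_0$.

As $(A_\ell-c)^{-1}$ is compact, it has real unit singular vectors $y,f$ for its largest singular value. They solve \eqref{eq:yf} with the present $V$ and with $\mu_\ell$ in place of $\mu$. For $|t|\ge R_0$,
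\[
(y^2-f^2)'=2V(y^2+f^2)-4\mu_\ell yf\ge2(y^2+f^2).
\]
Thus $I(t)=\int_t^\infty(y^2+f^2)$ satisfies $2I\le f^2-y^2\le-I'$ for $t\ge R_0$, and so $I(t)\le2e^{-2(t-R_0)}$. The left tail is handled in the same way. We cut $y$ and $f$ off smoothly at $|t|=R_0+\log^2b$ and keep their names. Their normalisation and \eqref{eq:yf} then hold up to $O(h^\infty)$ in $L^2$. In particular they are admissible.

We need two facts about an admissible $\phi$. First, if every $|p|_k$ is moderate and $p_\ell(t):=p(\ell(t),\omega)$, then
\begin{equation}\label{eq:B1}
p^wJ_1\phi\simeq J_1(p_\ell\phi).
\end{equation}
Indeed, write $p(x,\xi)=p(x,\omega)+\sum_ip_i(x,\xi)(\xi_i-\omega_i)$ by Taylor's formula. Since $(hD-\omega)J_1\phi\simeq0$, \eqref{eq:exact} shows that the sum contributes a small term. Also $p(x,\omega)-p_\ell(t)$ is uniformly small for $|x'|\ls h^{1/4}$.

Second, let $\phi^\circ=\phi*j_{\sqrt h}$. Then $\phi^\circ\simeq\phi$ and $h\Delta(\phi^\circ\zeta)\simeq0$. On the support of $\phi^\circ\zeta$, the function $w-V(t)$ is uniformly small by H\"older continuity. Hence, for fixed $k$,
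\begin{equation}\label{eq:B2}
PJ_k\phi^\circ\simeq J_k\Big(\frac{ib}2(1-k^2)\phi^\circ-k(\phi^\circ)'+V\phi\Big).
\end{equation}
In particular $hPJ_{\pm3}\phi^\circ\simeq-4iJ_{\pm3}\phi$. Since $\mu_\ell\|P^{-1}\|$ is bounded by Proposition~\ref{prop:upper}, \eqref{eq:beam3} follows.

Now put $\phi=\mu_\ell^{-1/2}e^{g_\ell}y$ and $\psi=\mu_\ell^{1/2}e^{g_\ell}f$. Then $\psi$ is admissible and
\begin{equation}\label{eq:transport}
-\phi'+(V+g_\ell')\phi=\psi+O(h^\infty).
\end{equation}
By \eqref{eq:escape}, $V+g_\ell'\ge\eps$. Pairing \eqref{eq:transport} with $\phi$ shows that $\|\phi\|$ is moderate, and then \eqref{eq:transport} shows that $\phi$ is admissible. It also shows that $(\phi^\circ)'\simeq\phi'$, because $V$ has a moderate H\"older constant near $\supp\phi$. Lemma~\ref{lem:conj} and \eqref{eq:B1}--\eqref{eq:transport} now give
\[
\widetilde PJ_1\phi^\circ\simeq J_1\psi\simeq\mu_\ell^{1/2}e^QJ_1f.
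\]
Apply $\mu_\ell^{1/2}e^{-Q}\widetilde P^{-1}$, whose norm is moderate. Using Lemma~\ref{lem:conj} and \eqref{eq:B1} once more, we obtain
\[
\mu_\ell P^{-1}J_1f\simeq\mu_\ell^{1/2}e^{-Q}J_1\phi\simeq J_1y.
\]
For the second relation in \eqref{eq:beam1}, repeat this on the reversed line, where $(f(-t),y(-t))$ takes the place of $(y,f)$.
\end{proof}

\subsubsection{Combining the estimates}
In regime (I) we may take $\delta$ to be an arbitrarily small constant. Proposition~\ref{prop:upper} and \eqref{eq:muN} then give
\begin{equation}\label{eq:regI}
\liminf\nu(\la)N(c)\ge1\qquad\text{in regime (I)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:T}(ii)]
In regime (II), Propositions~\ref{prop:upper} and~\ref{prop:beam} and \eqref{eq:muN} give
\[
|\nu(\la)N(c)-1|\le C\delta+\eps'
\]
with $\eps'$ small, for any permitted sequence $\delta$. If the claim were false, there would be points $\la_n$ with $N(c_n)\le b_n^\gamma$, $b_n\ge n$ and $|\nu(\la_n)N(c_n)-1|>b_n^{-1/n}$. Take $\delta_n=b_n^{-1/n}/\log b_n$, whose reciprocal is moderate. Then $C\delta_n+\eps'_n=o(b_n^{-1/n})$, a contradiction.
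\end{proof}

\subsection{Proof of Theorem~\ref{thm:T}(i) for $d\ge2$}
Let $T_0$ and $P_0$ denote the operators with the same damping and with $q=0$. The following lemma will let us remove the potential. Put $z=b^2+ib$ and
\[
Z:=(-\Delta-z)^{-1}-(-\Delta+b^2)^{-1}.
\]

\begin{lemma}\label{lem:BS}
If $d\ge2$ and $W\in L^d(\R^d)$, then $\|WZW\|\to0$ as $b\to+\infty$.
\end{lemma}
\begin{proof}
Let $p=2d/(d+2)$. The operator $Z$ is bounded from $L^p$ to $L^{p'}$ uniformly in $b\ge1$. For $d\ge3$ this follows from the inequality $\|u\|_{p'}\le C\|(\Delta+z')u\|_p$ of \cite{KRS}, in which $C$ is independent of $z'\in\C$. For $d=2$, $Z$ is convolution with
\[
\frac1{2\pi}\big(K_0(\sqrt{-z}\,|x|)-K_0(b|x|)\big).
\]
In the right half-plane the Macdonald function $K_0(\zeta)$ is $-\log\zeta+O(1)$ near zero and is bounded away from zero. As $|\sqrt{-z}|\approx b$, the kernel is uniformly bounded.

By H\"older's inequality, $\|W_1ZW_2\|\ls\|W_1\|_d\|W_2\|_d$. By density it thus suffices to treat bounded $W$. For such $W$ the claim follows from $\|Z\|\le2/b$.
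\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:T}(i) for $d\ge2$]
Let $c\to c_0$. We first bound $\nu$ from above. Given $\delta>0$, choose a line $\ell$ and a unit vector $y\in C_c^\infty(\R)$ with $\|(A_\ell-c_0)y\|<1/N(c_0)+\delta$. This is possible because $a_\ell$ is continuous, so that $C_c^\infty(\R)$ is a core for $A_\ell$. Let $\Phi=y(t)\zeta(x')$, where $\zeta$ is a fixed smooth unit vector supported close enough to zero. By continuity of $a$, the function $u_0=e^{ibt}\Phi$ satisfies $\limsup\|P_0u_0\|\le1/N(c_0)+\delta$.

Solve $(-\Delta+q+b^2)\varphi=qu_0$ in $W^{1,2}\cap\Dom(q^{1/2})$ by the Lax--Milgram theorem. Testing with $\varphi$ and splitting $q$ at height $M$, we find
\[
\big(\|\varphi\|_\cW^2+b^2\|\varphi\|^2\big)^{1/2}\le Mh+\|q^{1/2}1_{\{q>M\}}\Phi\|.
\]
As $M$ is arbitrary, the left-hand side tends to zero. If $\supp\Phi\subset B_L$, then $u=u_0-\chi_L\varphi$ belongs to $\cD$, $\|u\|\to1$, and
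\[
T(\la)u=T_0u_0+(b^2-\la^2-2\la a)\chi_L\varphi+[\Delta,\chi_L]\varphi=T_0u_0+o(b)
\]
in $L^2$. Hence $\limsup\nu\le1/N(c_0)$.

For the converse take, along a subsequence, unit vectors $v$ with $\|Pv\|\to\nu_*:=\liminf\nu$. Fix a large $L$ and put $u=\chi_Lv$. By \eqref{eq:apriori} and \eqref{eq:cut},
\begin{equation}\label{eq:loc}
\|u\|^2\ge1-\frac{C}{\inf_{|x|\ge L}a},\qquad\limsup\|Pu\|\le\nu_*+\frac CL .
\end{equation}
The function $w_1=2\la a+\la^2+z$ is $O(b)$ on $B_{4L}$. Therefore
\[
F:=(-\Delta+q-z)u=T(\la)u-w_1u=O(b)\quad\text{in }L^2.
\]
In particular $\phi:=qu=F+(\Delta+z)u$ lies in $W^{-1,2}$. Comparing this equation with the form identity for $u$ shows that the duality pairing $\ip{u,\phi}$ equals $X:=\int q|u|^2$.

Let $\varphi=(-\Delta-z)^{-1}\phi$, and let $\beta=\|WZW\|$ with $W=q^{1/2}1_{B_{2L}}$. By Lemma~\ref{lem:BS}, $\beta\to0$. The number $\ip{\varphi,\phi}$ is the sum of $\ip{Z\phi,\phi}$ and a non-negative number, and $|\ip{Z\phi,\phi}|\le\beta X$. (The Sobolev and Lebesgue pairings agree here, as one sees by mollifying $\phi$.) Thus
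\[
b\|\varphi\|^2=\Im\ip{\varphi,\phi}\le\beta X,\qquad\Re\ip{\varphi,\phi}\ge-\beta X.
\]
Since $u+\varphi=(-\Delta-z)^{-1}F$, Plancherel's theorem gives
\[
(1-\beta)X\le|\ip{u+\varphi,\phi}|\le\|F\|\|\varphi\|.
\]
It follows that $\|\varphi\|=O(\beta)$, and that $X$ and $\ip{\varphi,\phi}$ are $o(b)$. Then also $\|\nabla\varphi\|^2=b^2\|\varphi\|^2+\Re\ip{\varphi,\phi}=o(b^2)$.

The function $u_1=\chi_{2L}(u+\varphi)$ lies in $\Dom(T_0)$. It satisfies $\|u_1-u\|\to0$ and
\[
T_0u_1=T(\la)u+w_1\chi_{2L}\varphi-[\Delta,\chi_{2L}]\varphi=T(\la)u+o(b).
\]
Applying \eqref{eq:regI} to $P_0$, we get $\|u\|\le N(c_0)\|Pu\|+o(1)$. Letting $L\to\infty$ in \eqref{eq:loc} gives $1\le N(c_0)\nu_*$.
\end{proof}

\section{The operator $G$}\label{sec:G}

Comparisons of $\|(G-\la)^{-1}\|$ with $|\la|\|T(\la)^{-1}\|$ up to constant factors are well known; see for instance \cite[Sec.~5]{Ar}. The next proposition gives the exact factor.

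\begin{proposition}\label{prop:GT}
Let $0\le a,q\in L^1_{\loc}(\R^d)$. For every $\la\in\rho(G)\setminus\R$,
\[
\Big|\,\|(G-\la)^{-1}\|-2|\la|\,\|T(\la)^{-1}\|\,\Big|\le\frac{2+\sqrt2}{|\Im\la|}.
\]
\end{proposition}
\begin{proof}
Put $h=1/|\Im\la|$ and $\|u\|_\la^2=\|u\|_\cW^2+|\la|^2\|u\|^2$. By \eqref{eq:forms}, every $u\in\cD$ satisfies $\big|\|u\|_\la^2-2|\la|^2\|u\|^2\big|\le h|\la||\mathfrak t[u]|$. Hence
\begin{equation}\label{eq:equi}
|\la||\mathfrak t[u]|\le\|u\|_\la\quad\Longrightarrow\quad\big|\|u\|_\la-\sqrt2|\la|\|u\|\big|\le h.
\end{equation}

Let $F=(f_1,f_2)$ be a unit vector in $\cH$ and $U=(G-\la)^{-1}F$. Then $U=(u,\la u)-(f_1/\la,0)$, where $u\in\cD$ satisfies
\begin{equation}\label{eq:weak}
\la\,\mathfrak t(u,\varphi)=\ip{f_1,\varphi}_\cW-\la\ip{f_2,\varphi},\qquad\varphi\in\cD.
\end{equation}
The right-hand side has modulus at most $\|\varphi\|_\la$, so \eqref{eq:equi} applies to $u$. Since $\|(u,\la u)\|_\cH=\|u\|_\la$ and $1/|\la|\le h$,
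\begin{equation}\label{eq:U}
\big|\|U\|_\cH-\sqrt2|\la|\|u\|\big|\le2h.
\end{equation}

For a unit vector $\psi\in L^2$ put $\varphi=(T(\la)^*)^{-1}\psi$, so that $\mathfrak t(\cdot,\varphi)=\ip{\cdot,\psi}$ on $\cD$. By \eqref{eq:weak}, $\sup_F|\la||\ip{u,\psi}|=\|\varphi\|_\la$. Therefore
\[
\sup_F|\la|\|u\|=\sup_\psi\|\varphi\|_\la.
\]
Finally $|\mathfrak t[\varphi]|\le\|\varphi\|$, so \eqref{eq:equi} applies to $\varphi$ as well. The last supremum thus differs from $\sqrt2|\la|\|T(\la)^{-1}\|$ by at most $h$. Together with \eqref{eq:U}, this proves the claim.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:strip} and~\ref{thm:range}]
We may assume $b>0$. By Theorem~\ref{thm:T}, $\nu(\la)>0$ for large $b$, so $\la\in\rho(G)$. Proposition~\ref{prop:GT} gives
\begin{equation}\label{eq:Gnu}
\|(G-\la)^{-1}\|=\frac{|\la|}{b\,\nu(\la)}+O(b^{-1}).
\end{equation}
In both regions $c=O(\log b)$, by \eqref{eq:Ngrow} in the second case. Hence $|\la|/b=1+O(b^{-1})$. Since $N(c)\ge N(0)>0$, both theorems follow from Theorem~\ref{thm:T}.
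\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Radial dampings and level curves}
If $a$ is a non-decreasing function of $|x|$, then \eqref{eq:kernel} shows that lines through the origin attain $N(c)$. The one-dimensional asymptotics of \cite[Thm.~4.2, Ex.~4.3]{AS} then apply in every dimension. For $a=|x|^2$ they read $N(c)=\sqrt{\pi/2}\,c^{-1/4}\exp(\frac43c^{3/2})(1+o(1))$ as $c\to\infty$. So for this damping and any polynomial $q\ge0$, Theorem~\ref{thm:range} gives
\[
\|(G-\la)^{-1}\|=\sqrt{\pi/2}\;c^{-1/4}\exp\big(\tfrac43c^{3/2}\big)(1+o(1))
\]
whenever $c\to\infty$ and $c=O((\log|b|)^{2/3})$.

For $d=1$ and $a=p\log\ip{x}$, it was conjectured in \cite[Sec.~4.2]{Ar} that the level curves $\|T(\la)^{-1}\|=\eps^{-1}$ satisfy $c=p\log\log(2b\eps^{-1})(1+o(1))$. We prove this and find the next term.

\begin{proposition}
Let $d=1$, $a=p\log\ip{x}$ with $p>0$, and $\eps>0$. Let $q\ge0$ be smooth with $|q^{(n)}|\le C_n(1+a)\ip{x}^{-n}$ for all $n\ge0$, as is the case in \cite{Ar}. For large $b$ there exists $c\in[0,b]$ with $\|T(-c+ib)^{-1}\|=\eps^{-1}$, and every such $c$ satisfies
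\[
c=p\log\log b-p\log(2p)+o(1),\qquad b\to+\infty.
\]
\end{proposition}
\begin{proof}
Let $X=(e^{2c/p}-1)^{1/2}$, so that $a(X)=c$. By \cite[Ex.~4.3]{AS}, $\log N(c)=2pX(1+o(1))$ as $c\to\infty$. Fix a large $C_0>1/p$.

In the range $X\le C_0\log b$, $N(c)$ is bounded by a power of $b$. Theorem~\ref{thm:T}(ii) therefore gives $\|T(\la)^{-1}\|=N(c)(2b)^{-1}(1+o(1))$ uniformly. By continuity the level $\eps^{-1}$ is attained in this range. Wherever it is attained, $2pX=(1+o(1))\log b$, which is the stated formula.

It remains to exclude the range $X\ge C_0\log b$, $c\le b$. We use a first-order WKB pseudomode, of the type studied in \cite{AfS}. Write $T(\la)=-\partial_x^2-k^2$ with $k^2=|\la|^2-2\la(a-c)-q$. On $[X/2,3X/2]$ we have
\[
k=|\la|+O(1),\qquad |k'|\ls X^{-1},\qquad|k''|\ls X^{-2},\qquad\Im k=-\frac{b(a-c)}{\Re k}.
\]
The function $v=k^{-1/2}\exp(-i\int_X^xk)$ satisfies $T(\la)v=-k^{1/2}(k^{-1/2})''v=O(b^{-1})v$ there. Moreover $-\log|k^{1/2}v|\approx(x-X)^2/X$. For $u=\chi(4(x-X)/X)v$ it follows that
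\[
\|T(\la)u\|\ls\big(b^{-1}+be^{-\alpha X}\big)\|u\|,
\]
with $\alpha>0$ depending only on $p$. If $C_0>1/\alpha$, then $\|T(\la)^{-1}\|\to\infty$ uniformly in this range.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
By \eqref{eq:Gnu}, in each case it suffices to bound $\nu(\la_n)$ from above.

\begin{proof}[Proof of {\upshape(i)}]
Write $x=(t,x')\in\R\times\R^{d-1}$ and put
\[
V(t)=\ip{t}-\frac1{2\ip{t}},\qquad y_\pm(t)=e^{-t^2/2}\big(\ip{t}\mp t\big)^{1/2}.
\]
Direct differentiation gives $\mp y_\pm'+Vy_\pm=y_\mp$. Choose disjoint open balls $D_n\subset\{|x'|<1\}$, unit vectors $\zeta_n\in C_c^\infty(D_n)$, and $b_n\ge n(1+\|\Delta\zeta_n\|)$. Define
\[
a(t,x')=2+V(t)+\max(|x'|-1,0)-2\sum_n1_{D_n}(x')\cos(2b_nt).
\]
This damping is locally bounded, is at least $1/2$, and tends to infinity. Let $\la_n=-2+ib_n$ and
\[
u_n=\zeta_n(x')\sum_\pm y_\pm(t)\Big(e^{\pm ib_nt}+\frac{i}{4b_n}e^{\pm3ib_nt}\Big).
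\]
We compute $Pu_n$ from \eqref{eq:P}. To leading order, the coefficient of $\zeta_ne^{\pm ib_nt}$ is $\mp y_\pm'+Vy_\pm-y_\mp=0$, and that of $\zeta_ne^{\pm3ib_nt}$ is $y_\pm-y_\pm=0$. The remaining terms have norm $O(b_n^{-1}(1+\|\Delta\zeta_n\|))$. Since $\|u_n\|^2\to\|y_+\|^2+\|y_-\|^2$, we get $\nu(\la_n)\to0$.
\end{proof}

\begin{proof}[Proof of {\upshape(ii)}]
Let $k_n=4^n$, $r_n=n/k_n$ and $x_n=(2^{-n},0,\dots,0)$. The balls $D_n=x_n+B_{2r_n}$ are disjoint for $n\ge n_0$. Put $q=k_n^4|x-x_n|^2$ on $D_n$, $n\ge n_0$, and $q=0$ elsewhere. Then $\int q^p\ls\sum_nn^{2p+d}k_n^{2p-d}$, which is finite for $p<d/2$. Let $b_n=\sqrt d\,k_n$ and
\[
u_n=k_n^{d/2}\chi\Big(\frac{x-x_n}{r_n}\Big)e^{-k_n^2|x-x_n|^2/2}.
\]
This is a truncated ground state of a harmonic oscillator. Hence $\|u_n\|\approx1$ and $\|(-\Delta+q-b_n^2)u_n\|\ls k_n^2e^{-n^2/4}$. Also $\|au_n\|\to0$, so $\nu(ib_n)\to0$.
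\end{proof}

\begin{proof}[Proof of {\upshape(iii)}]
We indicate the dependence on the damping by a subscript. First let $a$ have a positive infimum and satisfy Assumption~\ref{asm:B} with $s+1$ in place of $s$. For $b\to+\infty$ choose $c$ with $N_a(c)=b^s/4$. This is regime (II) with $\gamma=s$. In the notation of Proposition~\ref{prop:beam}, $\mu_\ell\le5b^{-s}$. Put
\[
\tilde a=a-2\mu_\ell\cos(2b\,\omega\cdot x).
\]
By \eqref{eq:kernel} and \eqref{eq:Nlip}, $N_{\tilde a}(c)\le N_a(c+2\mu_\ell)<b^s$ for large $b$.

Let $u=J_1y+J_{-1}f$. An integration by parts in the cross term gives $\|u\|^2\to2$. We have
\[
2\cos(2bt)u=J_1f+J_{-1}y+J_3y+J_{-3}f.
\]
So $v:=\mu_\ell P_a^{-1}(2\cos(2bt)u)\simeq u$ by \eqref{eq:beam1} and \eqref{eq:beam3}. By \eqref{eq:P},
\[
P_{\tilde a}v=2\mu_\ell\cos(2bt)\big(u-(1+ihc)v\big),
\]
whose norm is $o(\mu_\ell)$. Thus $\nu_{\tilde a}(\la)=o(b^{-s})$.

We now iterate this construction, starting from $a_0=\ip{x}^2$. We obtain points $\la_n$ and smooth dampings $a_n=a_{n-1}-2\mu_n\cos(2b_n\omega_n\cdot x)$, with $b_n\ge2b_{n-1}$ and $2\mu_n\le10b_n^{-s}\le2^{-n}$, such that
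\begin{equation}\label{eq:induct}
N_{a_n}(c_k)<b_k^s,\qquad\nu_{a_n}(\la_k)<k^{-1}b_k^{-s},\qquad1\le k\le n.
\end{equation}
For $k=n$ these inequalities have just been proved for large $b_n$. For $k<n$ they persist when $b_n$ is large, because their left-hand sides are continuous under uniformly small changes of the damping.

The $a_n$ converge uniformly to a damping $a\ge|x|^2$. The difference $a-a_0$ is a lacunary series with frequencies $2b_n$ and coefficients $O(b_n^{-s})$, so it belongs to $\cC^s$. Thus $a$ satisfies Assumption~\ref{asm:B}. Letting $n\to\infty$ in \eqref{eq:induct} gives $N_a(c_k)\le b_k^s$ and $\nu_a(\la_k)N_a(c_k)\le1/k$, as required.
\end{proof}

\subsection{Further remarks}
The proof of Theorem~\ref{thm:range} does not give an explicit $\kappa$, and we do not claim that the growth conditions in Assumption~\ref{asm:B} are the weakest possible. In particular, dampings that grow more slowly than a logarithm are covered by Theorem~\ref{thm:strip} but not by Theorem~\ref{thm:range}. Under the hypotheses of \cite{Ar}, Proposition~\ref{prop:GT} also transfers \cite[Thm.~4.3, Prop.~4.12]{Ar} from $T(\la)$ to $G$. In that setting the convergence in Theorem~\ref{thm:strip} therefore has rate $O(|b|^{-1})$.

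\end{document}
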